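\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\cl}[1]{\overline{[#1]}}

\begin{document}
\title[Undecidability of conjugacy]{Undecidability of conjugacy:\\ strongly irreducible shifts and amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm decides whether a strongly irreducible shift of finite type on $\Z^d$, for $d\geqslant 2$, is conjugate to the full shift on two symbols, even when an irreducibility gap is supplied. The same holds on every finitely generated group containing $\Z^2$. By a different method, which uses no undecidable tiling problem, we show that conjugacy of shifts of finite type is undecidable on every finitely generated group containing a free subsemigroup of rank two. It follows that conjugacy is undecidable on every finitely generated elementary amenable group which is not virtually cyclic.
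\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{conjugacy problem} of symbolic dynamics asks for an algorithm which decides whether two shifts of finite type are isomorphic as dynamical systems. Over $\Z$, it goes back to Williams~\cite{Williams} (see also~\cite{Boyle}), and a recent preprint~\cite{Mixing} gives such an algorithm for mixing shifts. Over $\Z^2$ the unrestricted problem is undecidable, since Berger~\cite{Berger} showed that one cannot even solve the \emph{domino problem} of deciding whether a shift of finite type is empty. Jeandel and Vanier~\cite{JV} determined its exact complexity, and Carrasco-Vargas~\cite{CV} obtained undecidability results for many dynamical properties, over any group with undecidable domino problem.

These arguments leave two questions unanswered. The first is whether a mixing hypothesis restores decidability. On $\Z$, a shift of finite type is mixing just when it is \emph{strongly irreducible}, and in higher dimensions strong irreducibility removes much of the usual pathology: for example, it makes both the language and the entropy computable~\cite{HM}. It also rules out reductions which adjoin a possibly empty set of tilings to a given shift. The second question is what happens on groups whose domino problem is not known to be undecidable. Even among solvable groups there are such examples, the best known being the lamplighter group, for which undecidability has been proved for a seeded variant~\cite{BS}.

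Our first main result answers the first question in the negative, already for the simplest conjugacy class. In Section~\ref{sec:si} we prove (Theorem~\ref{thm:si}):

\begin{Thm*}
Let $G$ be a finitely generated group containing $\Z^2$. No algorithm decides, given a strongly irreducible shift of finite type on $G$ and a gap for it, whether it is conjugate to $\{0,1\}^G$.
\end{Thm*}

For $G=\Z^d$ we obtain the same conclusion for the problems of embedding into, or being a factor of, the full shift. The construction passes a bit along the plane-filling paths which Kari introduced to study reversibility of cellular automata~\cite{Kari}. We allow such a path to be interrupted anywhere, and this makes the shift strongly irreducible. Long paths then become very unlikely, but they still produce non-zero correlations at arbitrarily large distances, and these are enough to obstruct a conjugacy.

Our second main result concerns the second question. In Sections~\ref{sec:forests} and~\ref{sec:trees} we prove (Theorem~\ref{thm:tree}):

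\begin{Thm*}
Let $G$ be a finitely generated group which contains a free subsemigroup of rank two or, more generally, an injective Lipschitz image of the infinite binary tree. Then conjugacy of non-empty shifts of finite type on $G$ is undecidable.
\end{Thm*}

Here the source of undecidability is the recursion
\begin{equation}\label{eq:recursion}
t\mapsto \tfrac14(1+t)^2+\varepsilon ,
\end{equation}
which governs the ratio between the numbers of two kinds of labelling of a binary tree. If $\varepsilon>0$, then every orbit of~\eqref{eq:recursion} escapes to infinity, and we turn this into a chain of elementary equivalences in the manner of~\cite{Williams}. If $\varepsilon=0$, then there is a fixed point at $t=1$, and this yields a Gibbs measure which distinguishes our two shifts. We arrange for the least attainable value of $\varepsilon$ to be zero just when an instance of the infinite Post correspondence problem has a solution. This may be contrasted with the theorem of Aubrun and B\'eal~\cite{AB} that conjugacy is decidable for one-sided shifts of finite type on a rooted tree.

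By a theorem of Chou~\cite{Chou}, the two results between them cover the solvable groups, and indeed the elementary amenable ones (Theorem~\ref{thm:ea}):

\begin{Thm*}
Conjugacy of non-empty shifts of finite type is undecidable on every finitely generated elementary amenable group which is not virtually cyclic.
\end{Thm*}

Two limitations should be mentioned. The shifts in the second theorem are not strongly irreducible, and we do not know whether they can be made so. Our methods also say nothing about groups of intermediate growth which do not contain $\Z^2$, so we do not determine whether the words ``elementary amenable'' can be deleted from the third theorem.

\section{Background}

\subsection{Subshifts}
Throughout, $G$ is a finitely generated group with a left-invariant word metric $d$. We call its elements \emph{sites}, and write $B(F,r)$ for the set of sites within distance $r$ of $F$. For a finite set $A$, the group acts on $A^G$ by $(hx)(g)=x(h^{-1}g)$. A function of a pair $(x,g)\in A^G\times G$ is \emph{local} if it depends only on the tuple $(x(gw):w\in W)$, for some fixed finite $W\subseteq G$.

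\begin{Defn}[Shift of finite type]
A \emph{subshift} is a closed invariant subset $X\subseteq A^G$. It is \emph{of finite type} if it comprises those $x$ which satisfy some local condition at every site. A \emph{conjugacy} $X\cong Y$ is an equivariant homeomorphism.
\end{Defn}

As input to an algorithm, a shift of finite type is given by a list of words representing the elements of $W$, together with the list of permitted tuples. Recall that the continuous equivariant maps between subshifts are exactly the maps $f$ for which $f(x)(g)$ is local.

\begin{Defn}[Strong irreducibility]
A non-empty subshift $X$ is \emph{strongly irreducible} with \emph{gap} $r$ if, whenever $x,x'\in X$ and $F,F'\subseteq G$ satisfy $d(F,F')>r$, some point of $X$ agrees with $x$ on $F$ and with $x'$ on $F'$.
\end{Defn}

We will produce conjugacies by counting, in the following way.

\begin{Lemma}\label{lem:recode}
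Let $Z$ be a subshift, and let $C(z,g)$ and $C'(z,g)$ be finite sets, possibly empty, which depend locally on $(z,g)\in Z\times G$. If $|C(z,g)|=|C'(z,g)|$ for all $z$ and $g$, then the subshifts
\[
\{(z,c): c(g)\in C(z,g)\text{ for all }g\}\quad\text{and}\quad\{(z,c): c(g)\in C'(z,g)\text{ for all }g\}
\]
are conjugate.
\end{Lemma}
\begin{proof}
Only finitely many pairs $(C(z,g),C'(z,g))$ occur. Fix a bijection for each pair, and apply the appropriate one at every site.
\end{proof}

\subsection{Gibbs measures}
Both of our obstructions to conjugacy come from the following standard notion.

\begin{Defn}[Homoclinic relation, Gibbs measure]
Points $x,y$ of a subshift $X$ are \emph{homoclinic}, written $x\sim y$, if they differ at only finitely many sites. We write $[x]$ for the class of $x$. A Borel probability measure $\mu$ on $X$ is a \emph{Gibbs measure} if $\mu(\varphi(E))=\mu(E)$ whenever $E\subseteq X$ is Borel and $\varphi\colon E\to X$ is an injective Borel map with $\varphi(x)\sim x$ for all $x$.
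\end{Defn}

These are the Gibbs measures for the zero potential, and we do not require them to be $G$-invariant. The domain of any $\varphi$ as above splits into countably many Borel pieces, on each of which $\varphi$ replaces one fixed finite pattern by another; so it suffices to check invariance under such replacements. In particular, the uniform Bernoulli measure is the unique Gibbs measure on $A^G$. If $\varphi$ is only assumed to be at most $C$-to-one, then on splitting $E$ into $C$ Borel sets on which it is injective, we obtain
\begin{equation}\label{eq:many}
\mu(E)\leqslant C\,\mu(\varphi(E)).
\end{equation}
A conjugacy and its inverse both preserve $\sim$, and so conjugacies carry Gibbs measures to Gibbs measures.

\begin{Defn}[Finite dependence]
A probability measure on $A^G$ is \emph{finitely dependent} if there is some $r$ such that $x|_F$ and $x|_{F'}$ are independent whenever $d(F,F')>r$.
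\end{Defn}

Bernoulli measures are finitely dependent, and finite dependence passes to images under continuous equivariant maps. Thus:

\begin{Lemma}\label{lem:fd}
If $X$ is conjugate to a full shift, then every Gibbs measure on $X$ is finitely dependent.\qed
\end{Lemma}

\section{Strongly irreducible shifts}\label{sec:si}

In this section, we fix elements $a,b\in G$ which generate a copy of $\Z^2$, and prove our first main result.

\begin{Thm}\label{thm:si}
From a finite non-empty set $\tau$ of Wang tiles, one can compute a strongly irreducible shift of finite type $X_\tau$ on $G$, and a gap for it, such that the following are equivalent:
\begin{enumerate}[(i)]
\item $\tau$ does not tile the plane;
\item $X_\tau$ is conjugate to $\{0,1\}^G$.
\end{enumerate}
When $G=\Z^d$, they are also equivalent to each of:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $X_\tau$ embeds in $\{0,1\}^G$;
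\item $X_\tau$ is a factor of $\{0,1\}^G$.
\end{enumerate}
\end{Thm}

Since (i) is undecidable~\cite{Berger}, so are the other conditions. We begin by recalling Kari's tiles.

\begin{Defn}[Directed tile set]
A \emph{directed tile set} comprises a finite set $T$; a map $\delta\colon T\to\{(\pm1,0),(0,\pm1)\}$; a finite set $W\subseteq\Z^2$ containing $0$ and the four unit vectors; and a set of permitted patterns in $T^W$. A configuration $t\in T^{\Z^2}$ is \emph{valid at} $p$ if $(t(p+w):w\in W)$ is permitted. A \emph{valid path} in $t$ is a finite or infinite sequence of points, at each of which $t$ is valid, with $p_{k+1}=p_k+\delta(t(p_k))$. The points are not assumed to be distinct.
\end{Defn}

\begin{Prop}[Kari~\cite{Kari}]\label{prop:kari}
There is a directed tile set $D$ such that some configuration is valid everywhere, and every infinite valid path, in any configuration, covers arbitrarily large squares.
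\end{Prop}

Given $\tau$, let $T=D\times\tau$, with directions taken from $D$. We declare a configuration to be valid at $p$ if its $D$-component is so and its $\tau$-tile at $p$ matches all four neighbours.

\begin{Lemma}\label{lem:paths}
No valid path for $T$ visits a point twice. If $\tau$ tiles the plane, then some configuration has an infinite valid path. If not, then the lengths of all valid paths are bounded.
\end{Lemma}
\begin{proof}
A repetition would give an infinite valid path covering a finite set. If $\tau$ tiles the plane, then some configuration is valid everywhere, and all of its paths are valid. Finally, if there are arbitrarily long valid paths, then by translation and compactness there is an infinite one. So $\tau$ tiles arbitrarily large squares, and hence the plane.
\end{proof}

We now write tiles into binary configurations. Choose $m$ and a surjection $\{0,1\}^{m-2}\to T$, and put $n=2m+3$. A \emph{code word} is a binary word of length $n$ of the form
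\[
110\,w_10\,w_20\cdots w_m0 .
\]
Its \emph{tile} is the image in $T$ of $w_1\cdots w_{m-2}$, its \emph{flag} is $w_{m-1}$, and its \emph{bit} is $w_m$. A site $g$ is \emph{marked} in $x\in\{0,1\}^G$ if $x$ spells a code word along the \emph{block} $g,ga,\dots,ga^{n-1}$.

A code word ends in $0$ and contains $11$ only at its start, so the blocks of distinct marked sites are disjoint. It follows that changing flags and bits of marked sites does not change the set of marked sites: the old ones remain marked, and the block of a new one would avoid all the changes.

For $p\in\Z^2$, we write $g+p$ for the site $ga^{np_1}b^{p_2}$. Note that, for fixed $g$, the blocks starting at the sites $g+p$ are pairwise disjoint.

\begin{Defn}[The shift $X_\tau$]
A marked site $g$ is \emph{active} if its flag is $1$, the sites $g+w$ for $w\in W$ are all marked, and their tiles form a permitted pattern. Its \emph{successor} is then $g^+=g+\delta(t)$, where $t$ is its tile. The shift $X_\tau$ comprises the pairs $(x,y)\in\{0,1\}^G\times\{0,1\}^G$ such that, at every site,
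\begin{equation}\label{eq:rule}
y(g)=\begin{cases}
0&\text{if $g$ is not marked;}\\
\text{the bit of $g$}&\text{if $g$ is marked but not active;}\\
y(g^+)&\text{if $g$ is active.}
\end{cases}
\end{equation}
\end{Defn}

This is a shift of finite type, computable from $\tau$, and it contains the zero configuration. Reading the tiles at the sites $g+p$, and filling unmarked sites arbitrarily, we see that any \emph{chain} $g,g^+,g^{++},\dots$ of active sites gives a valid path for $T$.

\begin{Prop}\label{prop:si}
$X_\tau$ is strongly irreducible, with a gap computable from $\tau$.
\end{Prop}
\begin{proof}
Compute $r$ such that $B(g,r)$ contains the blocks starting at $g+w$ for all $w\in W$. Let $(x,y),(x',y')\in X_\tau$ and $d(F,F')>4r$, and put $U=B(F,2r)$. Let $\tilde x$ agree with $x$ on $U$ and with $x'$ elsewhere. Define $y''(g)$ to be $0$ if $g$ is not marked in $\tilde x$, and otherwise to be $y(g)$ or $y'(g)$ according as $g\in U$ or $g\notin U$.

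Now obtain $x''$ from $\tilde x$ as follows: at each marked site $g$ with $d(g,F\cup F')>r$, set the flag to $0$ and the bit to $y''(g)$. This changes neither the marked sites nor their tiles, and the blocks concerned avoid $F\cup F'$.

We check~\eqref{eq:rule} for $(x'',y'')$. It is immediate at the unmarked sites and at those just reset. If $g$ is marked and $d(g,F)\leqslant r$, then $B(g,r)\subseteq U$. So $g$ has the same flag and bit in $x''$ as in $x$, and sees the same marks and tiles at the sites $g+w$; moreover $y''$ agrees with $y$ at these sites. Thus~\eqref{eq:rule} holds at $g$ since it does so for $(x,y)$. The same argument applies near $F'$, as $B(F',2r)$ avoids $U$. So $(x'',y'')\in X_\tau$, and it agrees with $(x,y)$ on $F$ and with $(x',y')$ on $F'$.
\end{proof}

\begin{Prop}\label{prop:mu}
$X_\tau$ has a $G$-invariant Gibbs measure $\mu$ whose first marginal is the uniform Bernoulli measure. If $\tau$ tiles the plane, then $\mu$ is not finitely dependent.
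\end{Prop}
\begin{proof}
Let $x$ have the uniform Bernoulli law $\lambda$. For each $g$, the map which flips the flag of $g$ if $g$ is marked, and otherwise does nothing, preserves $\lambda$ and all marks and tiles; likewise for the bit. So, conditionally on the marks and tiles, the flags and bits are independent and uniform.

Let $\Omega$ be the set of $x$ with no infinite chain. The marks and tiles determine the only route which a chain from a given site could take, and by Lemma~\ref{lem:paths} this route has no repetitions. An infinite chain requires every flag along it to be $1$, and so $\lambda(\Omega)=1$. Moreover, $\Omega$ is a union of homoclinic classes, as a finite modification leaves some tail of an infinite chain intact.

For $x\in\Omega$, following successors from a marked site $g$ leads to an inactive marked site, which we call the \emph{end} of $g$. Thus~\eqref{eq:rule} has a unique solution, in which $y(g)$ is the bit of the end of $g$. So the projection $\mathrm{pr}\colon X_\tau\to\{0,1\}^G$ restricts to a Borel bijection $\mathrm{pr}^{-1}(\Omega)\to\Omega$, and we let $\mu$ be the lift of $\lambda$. This bijection preserves $\sim$, and its domain is a union of homoclinic classes; so $\mu$ is a Gibbs measure because $\lambda$ is.

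Put $\xi_g=(-1)^{y(g)}$ if $g$ is marked, and $\xi_g=0$ otherwise. This is a local function. Conditioning on the marks, tiles and flags, and averaging over the bits, we find that $\mathbb E_\mu(\xi_g)=0$ and that
\[
\mathbb E_\mu(\xi_g\xi_h)=\lambda\{x: \text{$g$ and $h$ are marked and have the same end}\}.
\]
If $\tau$ tiles the plane, take an infinite valid path $0=p_0,p_1,\dots$ and a site $g$. For each $k$, prescribing finitely many code words on the disjoint blocks at the sites $g+p$ produces a chain from $g$ to $g+p_k$. So $\mathbb E_\mu(\xi_g\xi_{g+p_k})>0$. Since the sites $g+p_k$ are distinct, their distance from $g$ is unbounded, and $\mu$ is not finitely dependent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:si}]
If (i) holds, then chains have bounded length by Lemma~\ref{lem:paths}. So~\eqref{eq:rule} has exactly one solution $y$ for each $x$, and $\mathrm{pr}$ is a conjugacy. The converse follows from Proposition~\ref{prop:mu} and Lemma~\ref{lem:fd}.

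Now let $G=\Z^d$. Clearly (ii) implies (iii) and (iv). The measure $\mu$ has entropy at least $\log2$, since it projects onto $\lambda$, and $\lambda$ is the only invariant measure on $\{0,1\}^G$ with this much entropy. Hence an embedding as in (iii) sends $\mu$ to $\lambda$, which has full support; so it is surjective, giving (ii). Given a factor map as in (iv), $\mu$ lifts to an invariant measure on $\{0,1\}^G$, which again must be $\lambda$. So $\mu$ is finitely dependent, giving (i).
\end{proof}

\begin{Rk}
Counting periodic points never distinguishes $X_\tau$ from the full shift. If $x$ has finite orbit, then an infinite chain in $x$ would give a valid path whose steps are eventually periodic, and such a path cannot cover arbitrarily large squares. So $x$ has a unique lift to $X_\tau$, and this has the same stabiliser as $x$.
\end{Rk}

\section{Conjugacies from weighted forests}\label{sec:forests}

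In this section, we explain how the escape of orbits of~\eqref{eq:recursion} gives rise to a conjugacy. The shifts involved are the spaces of runs of two-state weighted tree automata.

\begin{Defn}[Weighted forest]
A \emph{weighted forest} on a subshift $Z$ assigns to each $z\in Z$ a set $V\subseteq G$ of \emph{vertices} and, to each $g\in V$, two \emph{children} $g_1,g_2\in V$ and two positive integers $m_g,c_g$. We require that $(g,i)\mapsto g_i$ be injective, and that membership in $V$ and the values $g^{-1}g_i$, $m_g$ and $c_g$ be local. A \emph{root} is a vertex which is not a child.
\end{Defn}

Despite the name, we allow cycles. Being a root is a local property, since a vertex has only finitely many possible parents. At each vertex we have the biadditive product on $\N^2$ given by
\begin{equation}\label{eq:product}
(u,v)*_g(u',v')=\bigl(8m_g\,uu',\ 2m_g(u+v)(u'+v')+c_g\,uu'\bigr).
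\end{equation}
We write $|(u,v)|=u+v$. For an integer $A\geqslant1$ and a rational $t\geqslant0$ with $At\in\N$, we put
\[
L(A,t)=\{(u,v)\in\N^2: A\text{ divides }u\text{ and }v\geqslant tu\}.
\]
This is the free commutative monoid on the basis $e^0=(A,At)$, $e^1=(0,1)$.

\begin{Defn}[Frame, run]
A \emph{frame} $L$ assigns locally to each vertex a monoid $L_g=L(A_g,t_g)$, in such a way that $L_{g_1}*_gL_{g_2}\subseteq L_g$. We write $e_g^0,e_g^1$ for the basis of $L_g$, and $[w]_g^0,[w]_g^1$ for the coordinates of $w\in L_g$. A point of the subshift $\Run(L)$ comprises some $z\in Z$ together with:
\begin{itemize}
\item at each vertex, a \emph{state} $q(g)\in\{0,1\}$;
\item at each vertex, an \emph{index} between $1$ and $[e_{g_1}^{q(g_1)}*_ge_{g_2}^{q(g_2)}]_g^{q(g)}$;
\item at each root, a \emph{root index} between $1$ and $|e_g^{q(g)}|$.
\end{itemize}
\end{Defn}

The following is the analogue for trees of Williams' elementary equivalence between the matrices $RS$ and $SR$.

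\begin{Lemma}\label{lem:elementary}
If $L$ and $L'$ are frames with $L_{g_1}*_gL_{g_2}\subseteq L'_g\subseteq L_g$ at every vertex, then $\Run(L)\cong\Run(L')$.
\end{Lemma}
\begin{proof}
Write $f_g^p$ for the basis of $L'_g$ and $\langle w\rangle_g^p$ for coordinates in it. Consider the subshift whose points comprise some $z\in Z$ together with, at each vertex, two states $p(g),q(g)$ and two integers
\[
1\leqslant i(g)\leqslant[f_g^{p(g)}]_g^{q(g)}\qquad\text{and}\qquad
1\leqslant j(g)\leqslant\langle e_{g_1}^{q(g_1)}*_ge_{g_2}^{q(g_2)}\rangle_g^{p(g)},
\]
and, at each root, an integer $1\leqslant r(g)\leqslant|e_g^{q(g)}|$.

If $z$, $q$ and $r$ are fixed, then the triples $(p(g),i(g),j(g))$ are chosen independently at each vertex, and by change of basis there are $[e_{g_1}^{q(g_1)}*_ge_{g_2}^{q(g_2)}]_g^{q(g)}$ choices. So by Lemma~\ref{lem:recode} our subshift is conjugate to $\Run(L)$.

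Now fix $z$ and $p$ instead, and store the values of $q$ and $i$ for each child at its parent. The tuples $(j(g),q(g_1),i(g_1),q(g_2),i(g_2))$ are chosen independently at each vertex, and by biadditivity there are $\langle f_{g_1}^{p(g_1)}*_gf_{g_2}^{p(g_2)}\rangle_g^{p(g)}$ choices. What remains is a triple $(q(g),i(g),r(g))$ at each root, for which there are $|f_g^{p(g)}|$ choices. So our subshift is also conjugate to $\Run(L')$.
\end{proof}

There are two constant frames, $K_g=L(1,0)$ and $K'_g=L(1,3)$. Indeed, writing $m=m_g$ and $c=c_g$, their multiplication tables in their respective bases are:
\begin{equation}\label{eq:tables}
\begin{array}{c|ccc}
&e^0*e^0&e^0*e^1=e^1*e^0&e^1*e^1\\\hline
K&8m\,e^0+(2m+c)\,e^1&2m\,e^1&2m\,e^1\\
K'&8m\,e^0+(8m+c)\,e^1&8m\,e^1&2m\,e^1
\end{array}
\end{equation}

\begin{Prop}\label{prop:escape}
For any weighted forest, $\Run(K)\cong\Run(K')$.
\end{Prop}
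\begin{proof}
Given a frame $L$, let $(DL)_g$ be the monoid generated by $e_{g_1}^0*_ge_{g_2}^0$ and $(0,1)$. Explicitly,
\begin{equation}\label{eq:D}
(DL)_g=L\Bigl(8m_gA_{g_1}A_{g_2},\ \tfrac14(1+t_{g_1})(1+t_{g_2})+\frac{c_g}{8m_g}\Bigr).
\end{equation}
Any product with $(0,1)$ is a multiple of $(0,1)$, whence $L_{g_1}*_gL_{g_2}\subseteq(DL)_g\subseteq L_g$. So $DL$ is a frame, and $\Run(DL)\cong\Run(L)$ by Lemma~\ref{lem:elementary}.

Being local, $c_g/8m_g$ takes only finitely many values, and so is bounded below by some $\varepsilon>0$. As $\frac14(1+t)^2\geqslant t$, it follows by induction that every $t$-parameter of $D^jK$ is at least $j\varepsilon$. Hence $D^kK\subseteq K'$ for some $k$.

For $0\leqslant j\leqslant k$, put $P^j=D^kK\cap D^jK'$. By~\eqref{eq:D}, the frames $D^jK'$ and $D^jK$ have the same $A$-parameters, and these divide the $A$-parameters of $D^kK\subseteq D^jK$. Since
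\[
L(A,t)\cap L(A',t')=L(A,\max(t,t'))\qquad\text{whenever $A'$ divides $A$,}
\]
each $P_g^j$ is again of the form $L(A,t)$. Thus $P^j$ is a frame, and for $j<k$ we have $P^j_{g_1}*_gP^j_{g_2}\subseteq P_g^{j+1}\subseteq P_g^j$. Finally, $P^0=D^kK$ by the choice of $k$, while $P^k=D^kK'$ since the $t$-parameter in~\eqref{eq:D} is monotone in $t_{g_1}$ and $t_{g_2}$. So Lemma~\ref{lem:elementary} gives
\[
\Run(K)\cong\Run(P^0)\cong\cdots\cong\Run(P^k)\cong\Run(K').\qedhere
\]
\end{proof}

\section{Groups containing a tree}\label{sec:trees}

We now prove our second main result, and deduce the third.

\begin{Defn}[Containing a tree]
We say that $G$ \emph{contains a tree} if there are a finite set $S\subseteq G$ and an injection $\iota\colon\{1,2\}^*\to G$ with $\iota(w)^{-1}\iota(wi)\in S$ for all $w$ and $i$.
\end{Defn}

A free subsemigroup of rank two clearly provides such an injection. (By~\cite{KMR}, the condition says exactly that $G$ is not supramenable, but we do not need this.)

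\begin{Thm}\label{thm:tree}
If $G$ contains a tree, then conjugacy of non-empty shifts of finite type on $G$ is undecidable.
\end{Thm}

Restricting $\iota$ to words of even length, and enlarging $S$, we may and do assume that $\iota$ is defined on $\{1,2,3,4\}^*$.

An instance of the \emph{infinite Post correspondence problem} comprises a finite non-empty set $I$ and non-empty words $\alpha(i),\beta(i)$ for $i\in I$. We extend $\alpha$ and $\beta$ to finite and infinite words by concatenation. A \emph{solution} is an infinite word $\omega=\omega_1\omega_2\cdots$ over $I$ with $\alpha(\omega)=\beta(\omega)$. Ruohonen~\cite{Ruohonen} showed that the existence of a solution is undecidable; see also~\cite{Finkel}. After a uniform binary coding, we may assume that $\alpha(i)$ and $\beta(i)$ are words in the digits $1$ and $3$. From such an instance we will construct shifts $X$ and $Y$ which are conjugate just when it has no solution.

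\subsection{The two shifts}
We first turn the instance into matrices, by the radix encoding familiar from the theory of probabilistic automata~\cite{Paz}. For a word $u=u_1\cdots u_l$ in the digits $1$ and $3$, put
\[
\phi_u(t)=\textstyle\sum_{k=1}^lu_k5^{-k}+5^{-l}t ,
\]
and let $N_u$ be the $2\times2$ matrix with $N_u(1,s)=5^l\phi_u(s)$ and $N_u(0,s)=5^l(1-\phi_u(s))$ for $s\in\{0,1\}$. If $u$ is non-empty, then its entries are positive integers. The stochastic matrix $5^{-l}N_u$ sends the distribution on $\{0,1\}$ with mean $t$ to the one with mean $\phi_u(t)$. Note that $\phi_{uv}=\phi_u\circ\phi_v$, and that the intervals $\phi_u([0,1])$ and $\phi_v([0,1])$ are disjoint unless one of $u,v$ is a prefix of the other. We define
\[
M_i=N_{\alpha(i)}\otimes N_{\alpha(i)}\otimes N_{\beta(i)}\otimes N_{\beta(i)}
\qquad\text{and}\qquad \chi(s)=(s_1-s_3)(s_2-s_4)
\]
for $i\in I$ and $s\in\{0,1\}^4$. Under the product distribution with means $t_1,\dots,t_4$, the expectation of $\chi$ is $(t_1-t_3)(t_2-t_4)$.

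Next we need a shift which draws labelled trees in $G$. Recording children and parents by local pointers is a standard device (compare~\cite{BSS}). We add a redundant layer which prevents all finite modifications.

\begin{Defn}[The base shift]
Let
\[
\Gamma=S^4\times\bigl((S\times\{1,2,3,4\})\sqcup\{*\}\bigr)\times I .
\]
In a point of the shift $H$, each site $g$ is either blank or is a \emph{vertex}, labelled by a pair $(\gamma(g),\rho(g))\in\Gamma\times\Gamma$. The three components of $\gamma(g)$ are its \emph{offsets} $(o_1,\dots,o_4)$, its \emph{pointer} and its \emph{letter}, and we write $g_i=go_i$. The rules are:
\begin{enumerate}[(a)]
\item If $g$ is a vertex, then each $g_i$ is a vertex with pointer $(o_i,i)$;
\item If $h$ has pointer $(o,i)$, then $ho^{-1}$ is a vertex whose $i$th offset is $o$;
\item If $g$ is a vertex, then $\rho(g_1)=\rho(g_2)=\gamma(g)$ and $\rho(g_3)=\rho(g_4)=\rho(g)$.
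\end{enumerate}
\end{Defn}

By (a), the map $(g,i)\mapsto g_i$ is injective.

\begin{Lemma}\label{lem:frozen}
Homoclinic points of $H$ are equal.
\end{Lemma}
\begin{proof}
Let $\eta\sim\eta'$, and let $\Delta$ be the finite set of vertices of $\eta$ at which they differ. If $g\in\Delta$, then $\Delta$ contains both of $g_1,g_2$ or both of $g_3,g_4$. For otherwise, one member of each pair has the same label in $\eta'$ as in $\eta$, and then by (b) and (c) so does $g$. Thus $|\Delta|\geqslant2|\Delta|$, and $\Delta$ is empty. The same holds with $\eta$ and $\eta'$ interchanged.
\end{proof}

From now on, only $g_1$ and $g_2$ are called the \emph{children} of $g$, and the words parent, root, ancestor and descendant refer to this relation. We count a vertex among its own ancestors. Every vertex has infinitely many descendants, by the doubling argument just used.

\begin{Defn}[The shifts $X$ and $Y$]
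A point of $X$, or of $Y$, comprises a point of $H$, its \emph{base}, together with the following data at each vertex $g$:
\begin{itemize}
\item a \emph{side state} $s(g)\in\{0,1\}^4$, and a \emph{side index} between $1$ and $M_i(s(g),s(g_3))$, where $i$ is the letter of $g$;
\item a \emph{main state} $q(g)\in\{0,1\}$, and a \emph{main index} between $1$ and the number in the table below, in which $\chi=\chi(s(g_4))$.
\end{itemize}
\[
\begin{array}{c|cccc}
(q(g);q(g_1),q(g_2))&(0;0,0)&(1;0,0)&(1;0,1)\text{ or }(1;1,0)&(1;1,1)\\\hline
X&8&2+\chi&2&2\\
Y&8&8+\chi&8&2
\end{array}
\]
All other triples of main states are forbidden. In $Y$, each root with main state $0$ also has a \emph{root index} between $1$ and $4$.
\end{Defn}

These are shifts of finite type, computable from the instance, and they contain the blank configuration. Since $|\chi|\leqslant1$ and each $M_i$ is positive, the only constraint on the states is that the children of a vertex in main state $0$ are in main state $0$. Subject to this, the index $1$ is always available.

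\begin{Prop}\label{prop:yes}
If the instance has no solution, then $X\cong Y$.
\end{Prop}
\begin{proof}
By K\"onig's lemma, there is some $n\geqslant1$ such that, for each $w\in I^n$, neither of $\alpha(w),\beta(w)$ is a prefix of the other. For a vertex $g$, put $g^{(1)}=g_4$ and $g^{(k+1)}=(g^{(k)})_3$. The map $(g,k)\mapsto g^{(k)}$ is injective, because $(g,i)\mapsto g_i$ is so.

Let $Z$ be the subshift obtained from $X$ by erasing all main states and indices, together with the side states and indices at every $g^{(k)}$ with $k\leqslant n$. The ranges of the surviving indices depend on no erased data, and we obtain the same $Z$ from $Y$. Given $z\in Z$ and a vertex $g$, let $w=w_1\cdots w_n$ be the letters of $g^{(1)},\dots,g^{(n)}$, let $s'=s(g^{(n+1)})$, and put
\[
\nu_g(s)=(M_{w_1}\cdots M_{w_n})(s,s'),\qquad m_g=\sum_s\nu_g(s),\qquad c_g=\sum_s\chi(s)\nu_g(s).
\]
Thus $\nu_g(s)$ counts the ways to restore the side data at $g^{(1)},\dots,g^{(n)}$ with $s(g_4)=s$. Now $\nu_g/m_g$ is a product distribution, and so
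\[
c_g/m_g=\bigl(\phi_{\alpha(w)}(s'_1)-\phi_{\beta(w)}(s'_3)\bigr)\bigl(\phi_{\alpha(w)}(s'_2)-\phi_{\beta(w)}(s'_4)\bigr).
\]
The intervals $\phi_{\alpha(w)}([0,1])$ and $\phi_{\beta(w)}([0,1])$ are disjoint, so the two factors are non-zero and have the same sign. Hence $c_g>0$, and we have a weighted forest on $Z$.

Store the side data of $g^{(1)},\dots,g^{(n)}$ at $g$, along with its main index. Given $z$ and the main states, these packages are chosen independently at each vertex. The number of choices is found by summing the table for $X$ or $Y$ against $\nu_g$, and this gives exactly the coefficients for $K$ or $K'$ in~\eqref{eq:tables}. The root indices also match, as $|(1,0)|=|(0,1)|=1$ and $|(1,3)|=4$. So by Lemma~\ref{lem:recode} and Proposition~\ref{prop:escape}, we have $X\cong\Run(K)\cong\Run(K')\cong Y$.
\end{proof}

\subsection{The obstruction}
To prove the converse, we use the following conjugacy invariant.

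\begin{Defn}[Reciprocity]
A subshift is \emph{reciprocal} if, whenever $x$ and $y$ lie in the support of a Gibbs measure, $y\in\cl x$ implies $x\in\cl y$.
\end{Defn}

\begin{Lemma}\label{lem:settled}
If $y$ lies in the support of a Gibbs measure $\mu$ on $Y$, then every vertex of $y$ in main state $0$ has infinitely many ancestors in main state $0$.
\end{Lemma}
\begin{proof}
Fix a site $g$ and $k\geqslant1$. Let $E$ be the set of points in which $g$ is a vertex in main state $0$ with at most $k$ ancestors in main state $0$. These ancestors form an initial segment of the sequence of iterated parents of $g$, so $E$ is open, and it suffices to prove that $\mu(E)=0$.

For a point of $E$, at most one child of $g$ is an ancestor of $g$, since such a child must immediately precede $g$ on a cycle of the parent map. Let $h_1$ be the first child which is not, and let $h_{j+1}$ be the first child of $h_j$. The $h_j$ are determined by the base. They are distinct, they are in main state $0$, and neither they nor their children are ancestors of $g$.

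Define $\varphi_n\colon E\to Y$ as follows. Change the main state to $1$ at $h_1,\dots,h_n$ and at those ancestors of $g$ which were in main state $0$. Reset the main index to $1$ at these ancestors, at their parents, and at $h_n$, and discard any root index which is no longer required. For $j<n$, the triple of main states at $h_j$ changes from $(0;0,0)$ to $(1;1,0)$. In $Y$ both triples allow $8$ indices, so we leave the index at $h_j$ unchanged.

Now $\varphi_n$ is Borel and sends each point to a homoclinic one. To recover a point from its image, it suffices to know how many ancestors were changed, at most $k+2$ main indices, and at most one root index. So $\varphi_n$ is at most $C$-to-one, where $C=4k\cdot9^{k+2}$. The sets $\varphi_n(E)$ are pairwise disjoint, since on $\varphi_n(E)$ the vertex $h_j$ is in main state $1$ just when $j\leqslant n$. By~\eqref{eq:many} each has measure at least $\mu(E)/C$, and so $\mu(E)=0$.
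\end{proof}

\begin{Prop}\label{prop:Y}
$Y$ is reciprocal.
\end{Prop}
\begin{proof}
Let $y$ lie in the support of a Gibbs measure. It suffices to show that $\cl y$ is the set of all points with the same base and main states as $y$.

Suppose that $y'\sim y$; the bases agree by Lemma~\ref{lem:frozen}. By Lemma~\ref{lem:settled}, a vertex of $y$ in main state $0$ has infinitely many ancestors in that state. One of these keeps its state in $y'$, and hence so does the vertex. The same lemma shows that both children of a vertex of $y$ in main state $1$ are in main state $1$. So all of its descendants are; one of these keeps its state in $y'$, and hence so does the vertex.

Conversely, let $y'$ have the same base and main states as $y$, and let $F$ be a finite set of vertices. Modify $y$ by copying from $y'$ the indices at each $g\in F$ and the side states at $g$, $g_3$ and $g_4$, and then resetting to $1$ the finitely many other indices which are out of range. The result is homoclinic to $y$ and agrees with $y'$ on $F$. So $y'\in\cl y$.
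\end{proof}

For $X$, we use the standard passage from a solution of the tree recursion to a Gibbs measure; see~\cite{Zachary}.

\begin{Prop}\label{prop:X}
If the instance has a solution $\omega$, then $X$ is not reciprocal.
\end{Prop}
\begin{proof}
Identify $\{1,2,3,4\}^*$ with its image under $\iota$. We define $\eta\in H$ to have these sites as its vertices, with $w_i=wi$ and with pointer $*$ at the empty word. Each vertex is uniquely of the form $v3^{k-1}$ with $v$ not ending in $3$; we call $k$ its \emph{level}, and give it the letter $\omega_k$. We choose $\rho$ arbitrarily at the empty word, whereupon (c) determines it everywhere. Let $X_\eta\subseteq X$ be the set of points with base $\eta$. By Lemma~\ref{lem:frozen}, it is a union of homoclinic classes. We first construct a Gibbs measure with support $X_\eta$.

Let $t_k,t'_k\in(0,1)$ be the numbers with base $5$ expansions $\alpha(\omega_k\omega_{k+1}\cdots)$ and $\beta(\omega_k\omega_{k+1}\cdots)$. Let $\pi_k$ be the product distribution on $\{0,1\}^4$ with means $t_k,t_k,t'_k,t'_k$. Then $\pi_k$ is strictly positive, and $M_{\omega_k}\pi_{k+1}$ is a scalar multiple of $\pi_k$. Since $\omega$ is a solution, we have $t_1=t'_1$, and so $\sum_s\chi(s)\pi_1(s)=0$.

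Divide each vertex $w$ into a \emph{main cell} and a \emph{side cell}, each holding a state and an index. The \emph{inputs} of the main cell are the main cells of $w1$ and $w2$ and the side cell of $w4$; the input of the side cell is the side cell of $w3$. This arranges the cells into disjoint rooted trees. For a cell $c$, let $R_c(\sigma;\vec\sigma)$ be the number of indices allowed when it has state $\sigma$ and its inputs $c_j$ have states $\sigma_j$. Put $\zeta_c=\pi_k$ for a side cell of level $k$, and $\zeta_c(0)=\zeta_c(1)=1$ for a main cell. There are then constants $\kappa_c>0$ with
\begin{equation}\label{eq:boundary}
\sum_{\vec\sigma}R_c(\sigma;\vec\sigma)\prod_j\zeta_{c_j}(\sigma_j)=\kappa_c\,\zeta_c(\sigma)\qquad\text{for all }\sigma.
\end{equation}
For side cells we have just seen this. For a main cell, the left-hand side is $8$ when $\sigma=0$, and is $\sum_s(2+\chi(s))\pi_1(s)+2+2+2=8$ when $\sigma=1$.

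Choose a random point of $X_\eta$ from the top down. Independently at the top cell $c$ of each tree, choose a state with probability proportional to $\zeta_c$. Given the state $\sigma$ of a cell $c$, choose its index together with the states of its inputs, giving each allowed choice the probability
\[
\textstyle\prod_j\zeta_{c_j}(\sigma_j)\big/\bigl(\kappa_c\,\zeta_c(\sigma)\bigr).
\]
These probabilities are positive, and sum to $1$ by~\eqref{eq:boundary}. So the resulting law $\mu$ has support $X_\eta$.

Let $F$ be a finite set of cells which contains every cell above any of its members, and let $\partial F$ be the set of inputs of cells of $F$ which lie outside $F$. Consider an allowed assignment of indices on $F$ and states on $F\cup\partial F$. Its probability telescopes to a constant multiple of $\prod_{c\in\partial F}\zeta_c(\sigma_c)$, and the conditional law of the remaining data likewise depends only on the states on $\partial F$. So $\mu$ is invariant under replacing one such assignment by another with the same states on $\partial F$. Any two homoclinic points of $X_\eta$ differ by a replacement of this kind, and so $\mu$ is a Gibbs measure.

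Finally, let $x^0,x^1\in X_\eta$ have the same side states and all indices equal to $1$, and let every main state of $x^i$ be $i$. Changing the main states of $x^0$ to $1$ on the words of length at most $n$ gives points of $[x^0]$ which converge to $x^1$. On the other hand, a point homoclinic to $x^1$ has no vertex in main state $0$, since all its descendants would be in that state. Thus $x^1\in\cl{x^0}$ but $x^0\notin\cl{x^1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
By Propositions~\ref{prop:yes}, \ref{prop:Y} and~\ref{prop:X}, we have $X\cong Y$ if, and only if, the given instance has no solution.
\end{proof}

\subsection{Elementary amenable groups}
It remains to combine our two constructions.

\begin{Thm}\label{thm:ea}
If $G$ is finitely generated, elementary amenable and not virtually cyclic, then conjugacy of non-empty shifts of finite type on $G$ is undecidable.
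\end{Thm}
\begin{proof}
By~\cite{Chou}, a finitely generated elementary amenable group either contains a free subsemigroup of rank two or is virtually nilpotent. In the first case, Theorem~\ref{thm:tree} applies. In the second, $G$ has a torsion-free nilpotent subgroup $N$ of finite index, which is not cyclic. If $N$ is abelian, then it contains $\Z^2$. If not, then since the quotient of $N$ by its centre is torsion-free, a non-central element and a non-trivial central element generate a copy of $\Z^2$. So Theorem~\ref{thm:si} applies.
\end{proof}

\end{document}
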